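\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\LC}{\textsc{Label Cover}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fes}{fes}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\depth}{depth}

\title{Metric Dimension Parameterized by Solution Size\\ on Graphs of Constant Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices resolves a graph if every vertex is determined by its distances to the members of the set. \MD{} asks whether $k$ vertices suffice. Bonnet and Purohit proved that the problem is W[1]-hard parameterized by pathwidth on graphs of bounded degree, and conjectured that it is W[1]-hard parameterized by treewidth plus $k$. The problem has since been shown NP-complete on graphs of treewidth two, but only by reductions in which $k$ grows with the input.

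We prove the conjecture, with the width fixed to a constant. \MD{} is W[1]-hard parameterized by $k$ plus the feedback edge set number, both on subcubic graphs of pathwidth at most $15$ and on planar graphs of pathwidth at most $7$. This also answers a question of Eppstein and a question of Hartung and Nichterlein. Finally, the problem is NP-hard on graphs of pathwidth at most $6$ that become forests when two vertices are deleted.
\end{abstract}

\section{Introduction}

\MD{} goes back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}. The input is a connected graph $G$ and an integer $k$. The task is to place at most $k$ \emph{landmarks} on vertices of $G$ so that no two vertices have the same distances to all the landmarks.

The problem can be solved in polynomial time on trees~\cite{Slater,HM}, on outerplanar graphs~\cite{Diaz}, and on graphs whose feedback edge set number $\fes$ is a fixed constant~\cite{ELW}. It is NP-complete on planar graphs~\cite{Diaz}, and W[2]-complete parameterized by $k$ on subcubic graphs~\cite{HN}. It is fixed-parameter tractable (FPT) parameterized by the max leaf number~\cite{Eppstein}, and by tree-length plus $k$~\cite{Belmonte}.

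The first lower bound in terms of treewidth is due to Bonnet and Purohit~\cite{BP}. They showed W[1]-hardness parameterized by the pathwidth $\mathrm{pw}$ on graphs of constant degree. Under the Exponential Time Hypothesis (ETH), they also excluded running time $f(\mathrm{pw})n^{o(\mathrm{pw})}$. Li and Pilipczuk~\cite{LP} then obtained NP-hardness for pathwidth $24$, and Galby et al.~\cite{Galby} obtained W[1]-hardness parameterized by pathwidth plus feedback vertex set number. Recently Benoit~\cite{Benoit} proved NP-completeness on graphs of treewidth two and pathwidth at most four. Chakraborty, Ordyniak, and Siebertz~\cite{COS} proved it on planar graphs of bag-connected treewidth three.

In these five reductions, the number of landmarks and the number of independent cycles both grow with the size of the input. To our knowledge, the following questions have remained open.
\begin{enumerate}
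\item Is the problem W[1]-hard parameterized by treewidth plus $k$? Bonnet and Purohit~\cite{BP} conjectured that it is, and also asked the question for planar graphs.
\item Is it FPT parameterized by $k$ on planar graphs~\cite{HN}?
\item Is it FPT parameterized by $\fes$? This was asked by Eppstein~\cite{Eppstein}, and again in~\cite{KK}.
\item Is it NP-hard when pathwidth and feedback vertex set number are both constant? This was asked by Tale~\cite{Tale}; see also~\cite{Galby}.
\end{enumerate}

\subsection{Our contribution}

We answer the four questions. \MD{} is NP-hard, and W[1]-hard parameterized by $k+\fes$, on subcubic graphs of pathwidth at most $15$ (Theorem~\ref{thm:cubic}). The same holds on planar graphs of pathwidth at most $7$ (Theorem~\ref{thm:planar}). So, unless $\mathrm{FPT}=\mathrm{W}[1]$, neither subcubic nor planar graphs admit an algorithm running in time $f(k,\fes)\,n^{g(\mathrm{pw})}$, whatever the computable functions $f$ and $g$. Theorem~\ref{thm:fvs} answers the last question, with a feedback vertex set of size two.

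Theorem~\ref{thm:cubic} implies the main theorem of~\cite{BP}. We do not lower Benoit's thresholds for NP-hardness. The gain over~\cite{Benoit,COS,Galby,LP} is that constant width does not help even when there are few landmarks and few cycles.

There are two main ingredients. A \emph{comparison gadget} stores an arbitrary function in the lengths of pendant paths, so a large table costs neither cycles nor landmarks. A \emph{flag} is a forced landmark that only reports whether a given vertex lies on a shortest path from a given source. Flags resolve almost all the pairs that a reduction does not care about, without any distance computation.

Several other ideas are borrowed. Forcing a landmark with twins is standard~\cite{BP,Galby}, and even cycles serve as variable gadgets in~\cite{Galby}. Addressing many gadgets through a few hubs, with lengths linear in the address, comes from~\cite{LP}. Encoding a constraint by vertices of distant gadgets that have equal distance vectors is the principle of~\cite{Benoit} and~\cite{COS}. The local landmarks of~\cite{COS} are a precursor of flags, and Section~\ref{sec:fvs} follows the \textsc{Vertex Cover} scheme of that paper.

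\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:outline} states the theorems and introduces flagged graphs. Section~\ref{sec:flags} turns flagged graphs into instances of \MD. Sections~\ref{sec:cubic}, \ref{sec:planar}, and~\ref{sec:fvs} contain the three reductions and are independent of one another. Section~\ref{sec:persp} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph notations}

Graphs are simple, undirected, and unweighted, and $[n]=\{1,\dots,n\}$. To \emph{join} two vertices by a path is to add a path between them whose inner vertices are new. A \emph{leg} is a new path attached by one of its ends, called its \emph{root}. The \emph{height} of a vertex of a leg is its distance to the root. The \emph{feedback edge set number} $\fes(G)$, also called the cyclomatic number, is the least number of edges whose deletion leaves a forest. The \emph{feedback vertex set number} is defined likewise with vertices.

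\subsection{Pathwidth and node searching}

In node searching, all edges start contaminated, and searchers are placed on and removed from vertices. An edge becomes clean when both its ends are occupied. It is contaminated again if a path free of searchers connects it to a contaminated edge. A graph has pathwidth at most $p$ if and only if $p+1$ searchers can clean all its edges~\cite{KP}.

\subsection{Parameterized problems}

See~\cite{Cygan} for background on parameterized complexity. We reduce from the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\LC \hfill \textbf{Parameter:} $m$

\textbf{Input:} An even integer $N\ge2$; variables $x_1,\dots,x_q$, each declared \emph{left} or \emph{right}; and $m$ equations $x_i=\pi(x_j)$, where $x_i$ is right, $x_j$ is left, and $\pi\colon[N]\to[N]$ is given by its table. Every variable occurs in some equation.

\textbf{Question:} Do the equations have a common solution in $[N]^q$?
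\end{minipage}}
\medskip

\begin{lemma}[folklore]\label{lem:lc}
\LC{} is NP-hard and W[1]-hard.
\end{lemma}
\begin{proof}
Suppose we seek a clique of size $k_0\ge2$ in a graph on $[n]$ with at least one edge. Take an even $N\ge n^2$. List all the ordered pairs of adjacent vertices, with repetitions, as $(\pi_1(\rho),\pi_2(\rho))$ for $\rho\in[N]$. Create right variables $x_1,\dots,x_{k_0}$. For $i<i'$, create a left variable $x_{ii'}$ and the equations $x_i=\pi_1(x_{ii'})$ and $x_{i'}=\pi_2(x_{ii'})$. The system is solvable exactly when the clique exists.
\end{proof}

\subsection{Resolved pairs and distinguished vertices}

A set $S$ \emph{resolves} a pair $\{y,y'\}$ if $\dist(s,y)\ne\dist(s,y')$ for some $s\in S$. It \emph{distinguishes} $y$ if it resolves every pair containing $y$, and it \emph{resolves the graph} if it distinguishes every vertex. The least size of a set resolving $G$ is denoted by $\md(G)$.

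\begin{observation}\label{obs:unique}
If there is only one shortest path between $s$ and $s'$, then $\{s,s'\}$ distinguishes each of its vertices.
\end{observation}

Indeed, a vertex with the same two distances lies at the same place on a shortest $s$--$s'$ path.

\section{Outline of the hardness proofs}\label{sec:outline}

\begin{theorem}\label{thm:cubic}
On graphs of maximum degree $3$ and pathwidth at most $15$, \MD{} is NP-hard, and W[1]-hard parameterized by $k+\fes$.
\end{theorem}

\begin{theorem}\label{thm:planar}
On planar graphs of pathwidth at most $7$, \MD{} is NP-hard, and W[1]-hard parameterized by $k+\fes$.
\end{theorem}

\begin{theorem}\label{thm:fvs}
\MD{} is NP-hard on graphs of pathwidth at most $6$ and feedback vertex set number at most $2$.
\end{theorem}

Each reduction first builds an intermediate object. A \emph{flagged graph} is a connected graph $H$ with two distinct \emph{sources} and a set of \emph{flags}. A flag is a pair $(z,w)$, where $z$ is a source and $w$ is not; we say that $w$ is \emph{flagged from $z$}. No vertex is flagged twice. A vertex $y$ is \emph{behind} $(z,w)$ if $w$ lies on some shortest $z$--$y$ path.

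Let $S\subseteq V(H)$. Two distinct vertices are \emph{confused} (by $S$) if they have the same distances to the sources and to the vertices of $S$, and are behind the same flags. A vertex is \emph{identified} if it is confused with no other vertex.

A \emph{selector} consists of two internally disjoint paths with the same ends and the same length, at least $2$. Its inner vertices have degree $2$ in $H$, and are neither flagged nor sources. When a family of disjoint selectors is specified, a \emph{legal set} consists of one inner vertex from each of them. Section~\ref{sec:flags} reduces the search for a legal set that confuses no pair to \MD.

For Theorems~\ref{thm:cubic} and~\ref{thm:planar}, the position of a landmark in its selector encodes a value. A comparison gadget consists of a bare path and a path with legs. All the landmarks but two enter both paths by their first vertices, so they only measure how deep a vertex lies. The two remaining landmarks single out one root and one height. A confused pair appears exactly when the leg at that root reaches that height.

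Both reductions run in polynomial time and give $k+\fes=O(m)$. The proof of Lemma~\ref{lem:lc} also turns a binary constraint satisfaction problem with $m$ constraints into $2m$ equations. So an algorithm running in time $f(p)n^{o(p/\log p)}$ on either class, where $p=k+\fes$, would solve such problems in time $f'(m)n^{o(m/\log m)}$. Marx~\cite{Marx} showed that this contradicts the ETH. Our three theorems do not use that hypothesis, whose validity has recently been contested (see~\cite{SH}).

\section{From flagged graphs to \MD}\label{sec:flags}

\subsection{Construction}

Fix a flagged graph $H$ and $\delta\in\{0,1\}$. For each source $z$, number its flags $(z,w_1),\dots,(z,w_r)$ in any order and proceed as follows.
\begin{itemize}
\item Attach a leg $z=t_0,t_1,\dots,t_{\delta r}$, called the \emph{tail} of $z$. For $\delta=0$ the tail is just $z$.
\item For $i\in[r]$, join $t_{\delta i}$ to $w_i$ by a path of length $\dist_H(z,w_i)+\delta i+1$, called the \emph{ear} of $w_i$. Let $p_i$ be the neighbor of $t_{\delta i}$ on this ear.
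\end{itemize}
Call the resulting graph $G^\circ$. Let $X$ consist of the two sources and all the vertices $p_i$. Finally, attach a \emph{fork} to each $v\in X$, that is, a new neighbor of $v$ carrying two new leaves. The resulting graph $G$ is the \emph{$\delta$-realization} of $H$.

\subsection{Correctness of the construction}

\begin{lemma}\label{lem:flags}
In $G^\circ$, the set $X$ distinguishes every vertex outside $H$. For $S\subseteq V(H)$, a pair of vertices of $H$ is resolved by $X\cup S$ in $G^\circ$ if and only if it is not confused by $S$.
\end{lemma}
\begin{proof}
We add the tail and the ears of one source at a time. It is enough to prove the following for a single source $z$ of an arbitrary connected graph $H$, where $\zeta=\dist(z,\cdot)$ and $\tau_i=\delta i$.
\begin{enumerate}
\item[(a)] Distances between vertices of $H$ do not change.
\item[(b)] For $y\in V(H)$, $\dist(p_i,y)$ is $\tau_i+\zeta(y)$ if $y$ is behind $(z,w_i)$, and $\tau_i+\zeta(y)+1$ otherwise.
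\item[(c)] The set $\{z,p_1,\dots,p_r\}$ distinguishes every new vertex.
\end{enumerate}

(a) Consider a path with its ends in $H$ and with new inner vertices. It goes from $z$ to some $w_i$, or from some $w_i$ to some $w_j$. It contains the ear of each flagged end, so it is longer than a shortest walk through $z$ in $H$.

(b) A path from $t_{\t�_i}$ to $y$ first meets $H$ either at $z$, after $\tau_i$ edges, or at some $w_j$, after at least $|\tau_i-\tau_j|+\zeta(w_j)+\tau_j+1>\tau_i+\zeta(w_j)$ edges. Hence $\dist(t_{\tau_i},y)=\tau_i+\zeta(y)$. A path from $p_i$ leaves its ear by one of the two ends, so
\[\dist(p_i,y)=\tau_i+\min\{\zeta(y)+1,\ \zeta(w_i)+\dist(w_i,y)\}.\]

(c) The tail followed by the edge to $p_r$ is the only shortest $z$--$p_r$ path. Observation~\ref{obs:unique} therefore handles the vertices of the tail.

Put $\Delta_i(y)=\zeta(y)+\tau_i-\dist(p_i,y)$. By (b), $\Delta_i\le0$ on $H$. Let $y$ be the $h$-th inner vertex of the ear of $w_i$, the first being $p_i$; thus $h\le\zeta(w_i)+\tau_i$. By (b), the ear is a shortest path from $p_i$ to $w_i$, so $\dist(p_i,y)=h-1$. Also $\zeta(y)=\min\{\tau_i+h,\ 2\zeta(w_i)+\tau_i+1-h\}$. Hence
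\[\Delta_i(y)=\min\{2\tau_i+1,\ 2(\zeta(w_i)+\tau_i+1-h)\}\ge1.\]
So $\{z,p_i\}$ separates $y$ from the vertices of $H$ and from the rest of its ear.

Finally, let $y'$ be the $h'$-th inner vertex of the ear of $w_j$, with $j\ne i$, and suppose that $\{y,y'\}$ is not resolved. If a shortest $p_i$--$y'$ path went through $w_j$, then (b) would give
\[\dist(p_i,y')\ge\tau_i+\zeta(w_j)+\dist(w_j,y')\ge\tau_i+\zeta(y'),\]
and so $\Delta_i(y')\le0<\Delta_i(y)$. Such a path therefore enters the ear of $w_j$ at $t_{\tau_j}$, which gives $h-1=\dist(p_i,y')\ge h'+1$. By symmetry $h'-1\ge h+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:forks}
$\md(G)$ is the least size of a set that contains $X$ and resolves $G^\circ$.
\end{lemma}
\begin{proof}
A set resolving $G$ contains a leaf of each fork. Move each landmark lying in a fork to the vertex carrying that fork. This changes its distances to $G^\circ$ by a constant, so the new set resolves $G^\circ$, and it contains $X$.

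Conversely, let $S\supseteq X$ resolve $G^\circ$, and move each $v\in X$ to a leaf of its fork. Pairs of $G^\circ$ remain resolved. The center of the fork is the only vertex at distance $1$ from the chosen leaf. The only vertices at distance $2$ are $v$ and the other leaf, and the landmark of any other fork resolves them.
\end{proof}

\begin{corollary}\label{cor:legal}
Suppose that $n$ disjoint selectors of $H$ are specified. Then $\md(G)\le|X|+n$ if and only if some legal set confuses no pair.
\end{corollary}
\begin{proof}
Exchanging the two paths of a selector is an automorphism of $G^\circ$. So only the inner vertices of the selector can resolve a pair exchanged by it. Hence a set of size at most $|X|+n$ that contains $X$ and resolves $G^\circ$ is the union of $X$ and a legal set. Now apply Lemmas~\ref{lem:flags} and~\ref{lem:forks}.
\end{proof}

The next lemma is our main way of using flags.

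\begin{lemma}\label{lem:mark}
Let $(z,w)$ be a flag. Suppose that a shortest $z$--$y$ path of $H$ goes through $w$, and that its vertices from $w$ onwards, except possibly $y$, have degree $2$ in $H$. Then $y$ is identified.
\end{lemma}
\begin{proof}
A vertex $y'$ confused with $y$ is behind $(z,w)$ and is as far from $z$ as $y$ is. So the $z$--$w$ part of the given path extends to a shortest $z$--$y'$ path. By the degree condition every step of this extension is forced, and $y'=y$.
\end{proof}

\subsection{Cleaning a realization}\label{sec:clean}

Our search strategies use two \emph{spare} searchers; the other searchers are called \emph{guards}. One guard stays on the tail of each source, starting at the source itself. The spares first clean the forks of the sources.

A guard \emph{walks} along a path by moving from vertex to vertex with the help of a spare. When it stands on the root of a leg, the spares sweep the leg. When it first stands on a flagged vertex $w_i$, the tail guard walks to $t_{\delta i}$. The spares then clean the fork of $p_i$, leaves first, and sweep the ear from $p_i$ to $w_i$. We number the flags in the order in which they are met, so that tail guards only move forward.

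Thus legs, tails, ears, and forks need no further attention. In particular, take a path with guarded ends whose inner vertices carry only legs and ears. One extra guard walking along it cleans it.

\section{Hardness on subcubic graphs}\label{sec:cubic}

\subsection{Construction}

Take an instance of \LC. For $x\in[N]$, write $x^+=x$ and $x^-=N+1-x$. An equation $x_i=\pi(x_j)$ is equivalent to the two inequalities $x_i^+>\pi(x_j)-1$ and $x_i^->N-\pi(x_j)$. We thus get $\mu=2m$ inequalities, indexed by $c\in[\mu]$, each of the form
\[x_i^\varepsilon>g(x_j),\qquad i\ne j,\quad\varepsilon\in\{+,-\},\quad g\colon[N]\to\{0,\dots,N-1\}.\]
Set $D=8N$, $L=100(q+\mu)N$, and $\lambda_c=L+3Nc$.

\subsubsection{Hubs and selector gadgets}

Create four \emph{hubs} $A,B,C^+,C^-$. The sources are two more vertices: $z_A$, adjacent only to $A$, and $z_B$, adjacent only to $B$.

For $l\in[q]$, create a selector $Q_l$ with ends $e_l^+,e_l^-$ and paths of length $N+1$. An inner vertex at distance $x$ from $e_l^+$ has \emph{position} $x$. Its distance to $e_l^\varepsilon$ is then $x^\varepsilon$.

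\subsubsection{Comparison gadget}

The gadget of the inequality $x_i^\varepsilon>g(x_j)$ consists of two disjoint trees. The first is a path $u_0u_1\dots u_{2N}$. The second is a path $v_0v_1\dots v_{N+1}$, with a leg of length $g(p)$ rooted at $v_p$ for each $p\in[N]$. We write $v_{p,h}$ for the vertex of root $v_p$ and height $h$, and $v_{p,0}=v_p$. Put $\depth(u_n)=n$ and $\depth(v_{p,h})=p+h$. All depths are at most $2N$.

\subsubsection{Links and trunks}

We add the following paths, called \emph{links}. In the lower half of the table, inequality $c$ is $x_i^\varepsilon>g(x_j)$, and the vertices $u_n,v_p$ are those of its gadget.
\[
\begin{array}{l|l|l|l}
 &\text{from}&\text{to}&\text{length}\\\hline
\text{for each }l\in[q]&e_l^+&A&L+lD\\
 &e_l^+&B&L-lD\\
 &e_l^+&C^+&L\\
 &e_l^-&C^-&L\\\hline
\text{for each }c\in[\mu]&A&\text{each of }u_0,\ v_0&\lambda_c-iD\\
 &B&\text{each of }u_0,\ v_0&\lambda_c+iD\\
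 &C^{\varepsilon}&u_{2N}&\lambda_c-3N\\
 &C^{-\varepsilon}&v_{N+1}&\lambda_c-3N-2\\
 &e_j^-&u_1&L+\lambda_c-qD+1\\
 &e_j^+&v_{N+1}&L+\lambda_c-qD
\end{array}
\]

Next we reduce the degrees. To \emph{bundle} links $P_1,\dots,P_n$ at a common end $y$, attach to $y$ a path of length $2n$, called a \emph{trunk}. Then, for each $t\in[n]$, move the end of $P_t$ from $y$ to the trunk vertex at distance $2t$ from $y$, and shorten $P_t$ by $2t$.

We bundle the links at each $e_l^\pm$. At each hub, we bundle the incoming links on one trunk and the outgoing links on another. The order of the links on a trunk only matters for the pathwidth, and is fixed in Section~\ref{sec:pw}. This defines the graph $H$.

\subsubsection{Wrapping up}

Let $Z$ be the set of vertices of the selectors and of the comparison gadgets. A vertex is \emph{plain} if it has degree $2$ and is not in $Z$. Let $R$ consist of the outgoing trunk of $A$, without $A$ itself, and of the inner vertices of the links leaving that trunk.

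We flag every plain vertex that has a non-plain neighbor. It is flagged from $z_B$ if it lies in $R$, and from $z_A$ otherwise. Let $G$ be the $1$-realization of $H$, and let $k=|X|+q$.

The graph $H$ is subcubic, its flagged vertices have degree $2$, and its sources have degree $1$. Hence $G$ is subcubic. There are $O(m)$ links and trunk vertices, so there are $O(m)$ flags, and $k=O(m)$. Deleting one edge from each link, selector, and ear leaves a forest, so $\fes(G)=O(m)$. The construction takes polynomial time.

\subsection{Correctness of the reduction}

Fix a legal set $S=\{s_1,\dots,s_q\}$, and let $x_l$ denote the position of $s_l$ in $Q_l$. All distances are taken in $H$.

Removing the inner vertices of the links splits $H$ into \emph{blocks}. A block has \emph{level} $0$ if it contains a selector, level $1$ if it contains a hub, and level $2$ if it is a tree of a comparison gadget. The \emph{span} of a link is the difference between the levels of its ends. A path between blocks is \emph{monotone} if the total span of its links equals the level difference of its ends.

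The negative terms in the table and the shortenings remove at most $20(q+\mu)N=L/5$ from any link. So a link of span $\sigma$ has length at least $0.8\sigma L$. If a path is not monotone, its total span exceeds the level difference of its ends by at least $2$. Therefore:
\begin{equation}\label{eq:mono}
\text{a non-monotone path of level difference $d$ has length at least $0.8(d+2)L$.}
\end{equation}

\begin{lemma}\label{lem:dist}
Let inequality $c$ be $x_i^\varepsilon>g(x_j)$, and let $y$ be a vertex of its gadget. Put $T=L+\lambda_c$ and $T'=T-qD+N+1$. Then $y$ is behind no flag, and
\begin{align}
\dist(z_A,y)&=1+\lambda_c-iD+\depth(y),&\dist(z_B,y)&=1+\lambda_c+iD+\depth(y),\label{eq:z}\\
\dist(s_l,y)&=T+x_l-|l-i|D+\depth(y)&&\text{for }l\notin\{i,j\},\label{eq:l}\\
\dist(s_i,u_n)&=T-N+x_i^\varepsilon-n,&\dist(s_i,v_{p,h})&=T-N-x_i^\varepsilon-p+h,\label{eq:i}\\
\dist(s_j,u_n)&=T'-x_j+n\quad(n\ge1),&\dist(s_j,v_{p,h})&=T'+x_j-p+h.\label{eq:j}
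\end{align}
\end{lemma}
\begin{proof}
A monotone path that crosses the block of a hub passes through the hub itself. So bundling does not change the lengths of the monotone paths considered below.

There is exactly one monotone $z_A$--$y$ path. Its length is given by~\eqref{eq:z} and is less than $2L$. By~\eqref{eq:mono}, it is the only shortest path. Its flagged vertices lie in $R$, so they are flagged from $z_B$. Likewise, the only shortest $z_B$--$y$ path is the monotone one. It avoids $R$, so its flagged vertices are flagged from $z_A$. Thus $y$ is behind no flag.

For any $l\in[q]$, the monotone $s_l$--$y$ paths are of three kinds.
\begin{itemize}
\item \emph{Through $A$ or $B$.} The best lengths are $T+x_l\pm(l-i)D+\depth(y)$. The smaller one is the expression in~\eqref{eq:l}. It lies between $T-|l-i|D+1$ and $T-|l-i|D+3N$.
\item \emph{Through $C^+$ or $C^-$.} The best length is the expression in~\eqref{eq:i}, with $x_l$ in place of $x_i$. It lies between $T-3N-1$ and $T$.
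\item \emph{Along a link of span $2$}, which requires $l=j$. The best length is the expression in~\eqref{eq:j}. It is at most $T-qD+3N$.
\end{itemize}
As $T+3N<3L$, statement~\eqref{eq:mono} shows that all shortest paths are monotone. For $l=i$, the second kind beats the first. For $l\ne i$, the first kind costs at most $T-5N$ and beats the second. For $l=j$, the third kind beats the first, because $|j-i|\le q-1$.
\end{proof}

\begin{lemma}\label{lem:rest}
Every vertex outside the comparison gadgets is identified.
\end{lemma}
\begin{proof}
The sources are identified, and so are their only neighbors $A$ and $B$.

A maximal path of plain vertices lies entirely inside $R$ or entirely outside $R$. Its two ends are thus flagged from the same source, and Lemma~\ref{lem:mark} identifies all its vertices.

Any other vertex $y\notin Z$ is a trunk vertex of degree $3$. Its three neighbors are plain, and they lie in $R$ exactly when $y$ does. Let $z=z_B$ if $y\in R$, and $z=z_A$ otherwise. Just before reaching $y$, a shortest $z$--$y$ path traverses a maximal plain path whose ends are flagged from $z$. So Lemma~\ref{lem:mark} applies again.

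It remains to compare a vertex of $Q_l$ with the other vertices of $Z$. The vertices of $Q_l$ are within distance $N+1$ of $s_l$, and those of $Z\setminus V(Q_l)$ are not. By~\eqref{eq:mono}, shortest paths from $z_A$ enter $Q_l$ at $e_l^+$. So two confused vertices of $Q_l$ would be the two inner vertices of some position $x$. Their distances to $s_l$ are $|x-x_l|$ and $\min\{x+x_l,\,2N+2-x-x_l\}$, and the latter is larger.
\end{proof}

\begin{lemma}\label{lem:compare}
The set $S$ confuses no pair if and only if $(x_1,\dots,x_q)$ satisfies all the inequalities.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rest}, only the vertices of comparison gadgets matter. For $y$ in the gadget of inequality $c$, equation~\eqref{eq:z} gives
\[\tfrac12\bigl(\dist(z_A,y)+\dist(z_B,y)\bigr)=1+L+3Nc+\depth(y).\]
This value determines $c$ and $\depth(y)$. So confused vertices lie in the same gadget, say that of $x_i^\varepsilon>g(x_j)$, and have the same depth.

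The depth determines $u_n$. Together with~\eqref{eq:i}, it also determines $v_{p,h}$. A confused pair is therefore of the form $\{u_n,v_{p,h}\}$ with $n=p+h$. By Lemma~\ref{lem:dist}, such a pair is not separated by the sources, by the flags, or by any $s_l$ with $l\notin\{i,j\}$.

By~\eqref{eq:i}, $s_i$ fails to resolve the pair exactly when $h=x_i^\varepsilon$. In that case $n\ge1$, and by~\eqref{eq:j}, $s_j$ fails to resolve it exactly when $p=x_j$. Hence the gadget contains a confused pair if and only if the leg rooted at $v_{x_j}$ has a vertex of height $x_i^\varepsilon$. This means $x_i^\varepsilon\le g(x_j)$.
\end{proof}

By Corollary~\ref{cor:legal}, $\md(G)\le k$ if and only if the \LC{} instance has a solution.

\subsection{$G$ has pathwidth at most $15$}\label{sec:pw}

We follow Section~\ref{sec:clean}. Eight guards start on the hubs, one for each trunk of a hub. For $j=1,\dots,q$ in turn, we do the following.
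\begin{enumerate}
\item Put guards on $e_j^+$ and $e_j^-$, and clean $Q_j$. These two guards now serve the two trunks of $Q_j$.
\item Clean the four links from $Q_j$ to the hubs.
\item Consider the gadgets of the inequalities whose right-hand side is a function of $x_j$. In each of them, one guard walks along $u_0\dots u_{2N}$ and then along $v_0\dots v_{N+1}$. We clean each link at the moment this guard meets it.
\end{enumerate}
Before a link is cleaned, the guards of its trunks walk to its ends. We order the links on each trunk as they are cleaned, so a trunk guard never leaves a contaminated link behind.

We use $8+2$ trunk guards, one guard in a gadget, one guard for the current link, two tail guards, and two spares. This makes $16$ searchers. Together with Lemma~\ref{lem:lc}, this proves Theorem~\ref{thm:cubic}.

\section{Hardness on planar graphs}\label{sec:planar}

In a planar graph, no three disjoint connected gadgets can share three hubs. We therefore use only two hubs, and keep each comparison gadget inside one \emph{piece}. Pieces communicate through vertices that have the same distances to the hubs.

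\subsection{Construction}

Take an instance of \LC, and set $M=2N^2$ and $\Lambda=100N^2$. The sources are two hubs $A$ and $B$, joined by a path of length $5\Lambda$. All the pieces share $A$ and $B$, and are otherwise disjoint.

\subsubsection{The piece}

A piece depends on a function $f\colon[N]\to[N]$ and on three distinct even integers $\eta_1,\eta_2,\eta_3\ge20\Lambda$. It has eight \emph{nodes}: three neighbors $a_1,a_2,a_3$ of $A$, a neighbor $b$ of $B$, and $c_1,c_2,c_3,c_4$. We join them by the following twelve paths.
\[
\begin{array}{l|l}
\text{ends}&\text{length}\\\hline
a_1,c_1&3\Lambda-1\\
c_1,b&5\Lambda-1\\
a_2,c_2&3\Lambda-1\\
c_2,c_3&\Lambda\\
c_3,c_4&4\Lambda+N/2\\
c_4,b&2\Lambda-N/2-1\\
c_1,c_3&3\Lambda
\end{array}
\qquad\qquad
\begin{array}{l|l|l}
\text{name}&\text{ends}&\text{length}\\\hline
U&a_1,c_2&7\Lambda-2N-5\\
V&a_2,c_3&6\Lambda-3\\
E_1&a_1,B&\eta_1-1\\
E_2&a_3,b&\eta_2-2\\
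E_3&a_3,c_4&\eta_3-2\Lambda+N/2-1
\end{array}
\]
Each named path is read from its end in $\{a_1,a_2,a_3\}$. The \emph{position} of one of its vertices is $1$ plus the number of edges that precede the vertex.

\emph{Selectors.} Double the subpath of length $M+1$ of the $a_1$--$c_1$ path that ends at $c_1$, obtaining a selector $Q$. Double the subpath of length $N+1$ of the $c_2$--$c_3$ path that starts at $c_2$, obtaining a selector $Q'$.

\emph{Legs.} For $2\le j\le M+N$, attach \emph{leg $j$} to the vertex of $U$ at position $3\Lambda+j-N-1$. Its length is $N-f(\rho)$ if $j=2N\rho+f(\rho)$ for some $\rho\in[N]$, and $N$ otherwise. There is at most one such $\rho$.

\emph{Flags.} From $A$, flag the last inner vertex of each of $U$, $V$, $E_1$, and $E_3$. From $B$, flag $a_3$ and the first inner vertex of each of $E_1$ and $E_2$.

A \emph{mirrored} piece is built in the same way, with $A$ and $B$ exchanged.

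\subsubsection{Wrapping up}

For each equation $x_i=\pi(x_j)$, create two \emph{couples}. A couple consists of a piece owned by $x_j$ and a mirrored piece owned by $x_i$. In the first couple, their functions are $\pi$ and $N+1-\mathrm{id}$, respectively. In the second, they are $N+1-\pi$ and $\mathrm{id}$. Every variable owns at least two pieces, and we arrange them in a cyclic order.

The paths $E_1,E_2,E_3$ of all the pieces are partitioned into pairs, called \emph{tracks}:
\begin{itemize}
\item the path $E_1$ of a piece, with the path $E_2$ of the next piece of the same variable;
\item the two paths $E_3$ of a couple.
\end{itemize}
Both paths of the $n$-th track receive the value $\eta=20\Lambda+2n$. This defines $H$.

Let $G$ be the $0$-realization of $H$. There are $4m$ pieces, each with seven flags and two selectors. We set $k=|X|+8m=36m+2$. Each piece adds a constant to $\fes(G)$, and the construction takes polynomial time.

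\subsection{Correctness of the reduction}

Write $\alpha=\dist(A,\cdot)$, $\beta=\dist(B,\cdot)$, and $\kappa=\alpha-\beta$. Fix a legal set and a piece. Let $s\in Q$ and $s'\in Q'$ be the two landmarks of the piece, and put
\[\gamma=\dist(s,c_1)\in[M],\qquad\gamma'=\dist(s',c_2)\in[N].\]
We describe an unmirrored piece. For a mirrored piece, exchange $A$ and $B$, which changes the sign of $\kappa$.

Each of the five named paths is longer than some route between its ends that uses no named path. So distances to the nodes can be read from the unnamed paths and the $A$--$B$ path:
\[
\begin{array}{c|ccccc}
\dist&A&B&c_2&c_3&c_4\\\hline
A&0&5\Lambda&3\Lambda&4\Lambda&7\Lambda-N/2\\
B&5\Lambda&0&7\Lambda&6\Lambda&2\Lambda-N/2\\
s&3\Lambda-\gamma&5\Lambda+\gamma&4\Lambda+\gamma&3\Lambda+\gamma&7\Lambda-N/2+\gamma-2\\
s'&3\Lambda+\gamma'&7\Lambda-\gamma'&\gamma'&\Lambda-\gamma'&5\Lambda+N/2-\gamma'
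\end{array}
\]
From each of $A,B,s,s'$, the nodes $a_1,a_2,a_3$ are one step farther than $A$, and $b$ is one step farther than $B$. There are four exceptions, where the node is one step closer instead: $a_1$ from $s$, $a_2$ from $s'$, and $b$ from both $s$ and $s'$.

A landmark $t\in\{s,s'\}$ \emph{claims} a vertex $y$ of its piece if
\[\dist(t,y)<\min\{\dist(t,A)+\alpha(y),\ \dist(t,B)+\beta(y)\}.\]
For $y$ outside the piece, the two sides are equal. Hence a claimed vertex is never confused with a vertex outside its piece.

\paragraph{The paths $U$ and $V$.}
An inner vertex of $U$ or $V$ is \emph{far} if some shortest path from $A$ reaches it from the end $c_2$ or $c_3$, respectively. This means that its position is at least $5\Lambda-N-2$ on $U$, or at least $5\Lambda-1$ on $V$. The other inner vertices, and the vertices of the legs, are \emph{near}.

Let $u_{p,h}$ be the near vertex of height $h\ge0$ above position $p$ of $U$, and let $v_n$ be the near vertex at position $n$ of $V$. The table gives $\alpha(u_{p,h})=p+h$, $\alpha(v_n)=n$, and
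\begin{align}
\dist(s,u_{p,h})&=h+\min\{3\Lambda-\gamma-2+p,\ \ 11\Lambda-2N-4+\gamma-p\},\label{eq:su}\\
\dist(s,v_n)&=\min\{3\Lambda-\gamma+n,\ \ 9\Lambda-2+\gamma-n\},\label{eq:sv}\\
\dist(s',u_{p,h})&=h+\min\{3\Lambda+\gamma'+p,\ \ 7\Lambda-2N-4+\gamma'-p\},\label{eq:tu}\\
\dist(s',v_n)&=\min\{3\Lambda+\gamma'-2+n,\ \ 7\Lambda-2-\gamma'-n\}.\label{eq:tv}
\end{align}
It also gives $\beta(u_{p,h})=h+\min\{5\Lambda+p,\,14\Lambda-2N-4-p\}$ and $\beta(v_n)=\min\{5\Lambda+n,\,12\Lambda-2-n\}$. So near vertices satisfy $\kappa<0$ and $\alpha+\beta<15\Lambda$. As $s$ and $s'$ are closer to $A$ than to $B$, it follows that $s$ claims every $u_{p,h}$ and $s'$ claims every $v_n$.

\paragraph{The paths $E_i$.}
The inner vertex at position $p$ of $E_i$ has
\[\alpha=\min\{p,\ 5\Lambda+\eta_i-p\},\qquad\beta=\min\{\eta_i-p,\ 5\Lambda+p\}.\]
We call it \emph{$A$-sided} if $\kappa=-5\Lambda$, \emph{$B$-sided} if $\kappa=5\Lambda$, and \emph{central} otherwise. Central vertices have $\alpha+\beta=\eta_i$. Each even $\kappa$ with $|\kappa|<5\Lambda$ is attained by exactly one central vertex of $E_i$. Shortest paths from $A$ reach a central vertex from the first end of $E_i$, and those from $B$ reach it from the other end. By the choice of the flags, central vertices are behind no flag.

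\begin{lemma}\label{lem:unclaimed}
A central vertex is claimed by neither $s$ nor $s'$ if and only if
\[\kappa\ge2\Lambda+2\gamma+2\ \text{ (on $E_1$)},\qquad\kappa\le2\Lambda+2\gamma-2\ \text{ (on $E_2$)},\qquad\kappa\le N-2\gamma'\ \text{ (on $E_3$)}.\]
\end{lemma}
\begin{proof}
On $E_1$, the only route that can beat the routes through the hubs is that of $s$ through $a_1$. Its length is $\dist(s,A)+\alpha-2$. It beats the route through $B$ exactly when $\kappa<2\Lambda+2\gamma+2$.

On $E_2$, the route of $t\in\{s,s'\}$ through $b$ has length $\dist(t,B)+\beta-2$. It beats the route through $A$ exactly when $\kappa>2\Lambda+2\gamma-2$ for $t=s$, and exactly when $\kappa>4\Lambda-2\gamma'-2$ for $t=s'$.

On $E_3$, the routes of $s$ and $s'$ through $c_4$ have lengths $5\Lambda+\gamma-2+\beta$ and $3\Lambda+N-\gamma'+\beta$. Both beat the routes through $B$. They beat the routes through $A$ exactly when $\kappa>2\Lambda+2\gamma-2$ and $\kappa>N-2\gamma'$, respectively.
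\end{proof}

\begin{lemma}\label{lem:leftover}
A vertex that is not identified is near, or central, or a $B$-sided vertex of $E_2$.
\end{lemma}
\begin{proof}
There is only one shortest path for each of the pairs
\[\{A,B\},\quad\{A,s\},\quad\{s,B\},\quad\{A,s'\},\quad\{s',B\},\quad\{s,s'\}.\]
The fifth goes through $c_3,c_4,b$, and the sixth through $c_1,c_3$. These paths cover the $A$--$B$ path and the seven unnamed paths, except for the landmark-free half of each selector. Observation~\ref{obs:unique} identifies their vertices.

Lemma~\ref{lem:mark} with source $A$ identifies the far vertices and the $B$-sided vertices of $E_1$ and $E_3$. With source $B$, it identifies $a_3$ and the $A$-sided vertices of $E_1$ and $E_2$. The only other vertices behind $(B,a_3)$ are the $A$-sided vertices of $E_3$. They have distinct values of $\beta$, so they are identified too.

The landmark-free half of $Q$ lies within distance $M+1$ of $s$. Every other vertex of that ball has been identified, and $\alpha$ is injective on this half. So its vertices are identified. The same argument applies to $Q'$, with the ball of radius $N+1$ around $s'$.
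\end{proof}

\begin{lemma}\label{lem:planar}
A legal set confuses no pair if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] In each piece, there is $\rho\in[N]$ with $\gamma+\gamma'=2N\rho+f(\rho)$ and $\gamma'\le f(\rho)$.
\item[(ii)] If $\tilde P$ is the piece following $P$ in the cyclic order of a variable, then $\gamma(\tilde P)\le\gamma(P)+1$.
\item[(iii)] If $P$ and $\tilde P$ form a couple, then $\gamma'(P)+\gamma'(\tilde P)\ge N+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the three kinds of vertices of Lemma~\ref{lem:leftover} need to be considered.

\emph{Vertices in different pieces.} Near vertices are claimed. The $B$-sided vertices of $E_2$ are claimed by $s$, through $b$. So a confused pair consists of two unclaimed central vertices with the same $\alpha$ and $\beta$. They lie on the same track and have the same $\kappa$. Conversely, any such pair is confused: it is behind no flag, and every landmark has shortest paths to both vertices through the hubs.

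We now apply Lemma~\ref{lem:unclaimed}. A track of the first kind contains such a pair exactly when $2\gamma(P)+2\le2\gamma(\tilde P)-2$. In a track of the second kind, one piece is mirrored, and it contains such a pair exactly when $2\gamma'(\tilde P)-N\le N-2\gamma'(P)$. These are the negations of (ii) and (iii).

\emph{Vertices in the same piece.} The values $(\alpha,\beta)$ separate the three kinds from one another. They also determine each central vertex and each $B$-sided vertex of $E_2$. This leaves pairs of near vertices with the same $\alpha$.

Two vertices of $V$, or two vertices of height $0$ on $U$, have different values of $\alpha$. Suppose that $u_{p,h}$ and $u_{p',h'}$ have the same $\alpha$ and that $h>0$. Then $p,p'>2.5\Lambda$, so the second term of~\eqref{eq:tu} is the smaller one for both. Hence $s'$ resolves them unless they are equal.

Now take $u_{p,h}$ and $v_n$ with $n=p+h$. Including the summand $h$, the second option in~\eqref{eq:su} is larger than the second option in~\eqref{eq:sv}, and the first option in~\eqref{eq:su} is $2$ less than the first option in~\eqref{eq:sv}. So $s$ can fail to resolve the pair only if
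\[3\Lambda-\gamma-2+n=9\Lambda-2+\gamma-n,\]
that is, $n=3\Lambda+\gamma$. For this $n$, both distances from $s$ do equal $6\Lambda-2$. Moreover, the second options apply in~\eqref{eq:tu} and~\eqref{eq:tv}, and they agree exactly when $h=N+1-\gamma'$. Then $p=3\Lambda+\gamma+\gamma'-N-1$, which is the position of leg $\gamma+\gamma'$.

If this vertex $u_{p,h}$ exists, then it is confused with $v_n$. Indeed, both vertices have $\beta=\alpha+5\Lambda$, so no landmark outside the piece resolves them, and neither is behind a flag. Thus the piece contains no confused pair exactly when leg $\gamma+\gamma'$ has length at most $N-\gamma'$. This is condition~(i).
\end{proof}

\subsubsection{\LC{} has a solution $\Rightarrow\md(G)\le k$}

In each piece owned by a variable of value $\rho$, choose $\gamma=2N\rho$ and $\gamma'=f(\rho)$. Conditions (i) and (ii) are immediate, and (iii) holds with equality. Corollary~\ref{cor:legal} gives $\md(G)\le k$.

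\subsubsection{$\md(G)\le k\Rightarrow$ \LC{} has a solution}

By Corollary~\ref{cor:legal}, some legal set satisfies (i), (ii), and (iii). Condition (i) gives each piece a value $\rho$ with $2N\rho\le\gamma\le2N\rho+N-1$. By (ii), this value never increases along the cyclic order of a variable. So all the pieces of $x_l$ have a common value $\rho_l$.

Consider an equation $x_i=\pi(x_j)$. Combining (iii) with $\gamma'\le f(\rho)$ in its first couple, we get $\pi(\rho_j)+N+1-\rho_i\ge N+1$. Its second couple gives $N+1-\pi(\rho_j)+\rho_i\ge N+1$. Hence $\rho_i=\pi(\rho_j)$.

\subsection{$G$ is planar and has pathwidth at most $7$}

View the twelve paths of a piece as edges, and add an edge $AB$. This graph has $10$ vertices and $17$ edges. It has a plane embedding with the following nine faces:
\begin{gather*}
Aa_1B,\qquad a_1Bbc_1,\qquad a_1c_1c_3c_2,\qquad Aa_1c_2a_2,\qquad a_2c_2c_3,\\
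Aa_2c_3c_4a_3,\qquad c_1bc_4c_3,\qquad a_3c_4b,\qquad Aa_3bB.
\end{gather*}
We draw the ears from $A$ in the faces $Aa_1B$ (for $E_1$), $Aa_1c_2a_2$ (for $U$), and $Aa_2c_3c_4a_3$ (for $V$ and $E_3$). We draw the ears from $B$ in the faces $a_1Bbc_1$ (for $E_1$) and $Aa_3bB$ (for $a_3$ and $E_2$). Each face receives ears from at most one hub, so no crossing occurs. Doubling subpaths, attaching trees, and gluing along the edge $AB$ all preserve planarity. Hence $G$ is planar.

To clean $G$, keep guards on $A$ and $B$, clean the $A$--$B$ path, and treat the pieces one by one. Three guards successively occupy
\[\{a_2,c_2,c_3\},\ \{a_1,c_2,c_3\},\ \{a_1,c_1,c_3\},\ \{c_1,c_3,c_4\},\ \{b,c_1,c_4\},\ \{a_3,b,c_4\}.\]
Each node is occupied during one interval, and each of the twelve paths has both ends guarded at some point. A sixth guard then walks along that path. If the path contains a selector, this guard starts from the other end and stops on reaching the selector, and the spares sweep its two halves. We use eight searchers in total. This proves Theorem~\ref{thm:planar}.

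\section{Hardness for feedback vertex set number two}\label{sec:fvs}

\subsection{Construction}

We reduce from \textsc{Vertex Cover}. Let $F$ be a graph with edges $e_1,\dots,e_m$, where $m\ge2$, and with no isolated vertex. Create two sources $A,B$, and a vertex $o_v$ for each $v\in V(F)$. For each end $v$ of each edge $e_c$, create a vertex $y_{v,c}$. Join it to $A$ and to $B$ by paths of length $m+c$, and to $o_v$ by a path of length $m$.

Flag the first and last inner vertices of all these paths. They are flagged from $B$ on the paths incident to $A$, and from $A$ on the other paths. Let $G$ be the $0$-realization of this flagged graph.

\subsection{Correctness of the reduction}

\begin{lemma}
$\md(G)-|X|$ is the least size of a vertex cover of $F$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:mark} identifies the inner vertices of all the paths, as well as the vertices $o_v$. The direct path is the only shortest path from a source to $y_{v,c}$, since any other has length more than $3m$. So $y_{v,c}$ is at distance $m+c$ from both sources and is behind no flag. By Lemma~\ref{lem:flags}, the pairs of $G^\circ$ not resolved by $X$ are exactly the pairs $\{y_{v,c},y_{v',c}\}$ with $e_c=vv'$.

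Such a pair is resolved by $o_v$ and by $o_{v'}$. Thus $X\cup\{o_v:v\in K\}$ resolves $G^\circ$ for every vertex cover $K$.

Conversely, let $T_v$ be the component of $G^\circ-\{A,B\}$ containing $o_v$. A vertex outside $T_v\cup T_{v'}$ reaches both members of the pair through $A$ or $B$, and so does not resolve it. Hence, if $S\supseteq X$ resolves $G^\circ$, then the vertices $v$ such that $T_v$ meets $S\setminus X$ form a vertex cover of size at most $|S|-|X|$. Lemma~\ref{lem:forks} completes the proof.
\end{proof}

The graph $G-\{A,B\}$ is a forest. To clean $G$, keep guards on $A$ and $B$, on the current $o_v$, and on the current $y_{v,c}$. A fifth guard walks along the three paths incident to $y_{v,c}$. With the two spares, this makes seven searchers, and Theorem~\ref{thm:fvs} follows.

\section{Perspectives}\label{sec:persp}

We have not tried to optimize the pathwidth bounds. In view of~\cite{Benoit}, the natural next case is treewidth two: is \MD{} FPT parameterized by $k$ on such graphs?

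Our planar instances have two vertices of degree $\Theta(k)$. We do not know whether hardness for $k+\fes$ persists on graphs that are both planar and of bounded degree.

Two quantitative gaps also remain. Theorem~\ref{thm:fvs} leaves open the graphs that become forests when a single vertex is deleted. Finally, starting from \textsc{Clique}, our reductions square the parameter, and it would be interesting to obtain a linear dependence at constant pathwidth.

\end{document}
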